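\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}

\title{A Shortcut to the Flapping Birds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\startproof{{\bf {\medskip}{\noindent}Proof: }}
\def\endproof{$\spadesuit$ \medskip}
\def\R{\mbox{\boldmath{$R$}}}

\begin{document}
\maketitle

\begin{abstract}
  Schwartz proved that the polygons called $k$-{\it birds\/} are
  star-shaped, that the $(k+1,k)$ diagonal map $\Delta_k$ sends each one
  into its own interior, and that $\Delta_k$ maps the set of $k$-birds
  onto itself. We give a short, self-contained proof of this theorem.
  It needs no conserved quantity and no classification of degenerate
  polygons. The main point is that, of the six non-degeneracy conditions
  imposed at each vertex of a moving bird, two imply the other four.
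  Under projective duality these two are governed by a single
  cross product identity.
\end{abstract}

\section{Introduction}

\subsection{Context}

The birds are among the newer residents of the pentagram zoo, and the
trail leading to their cage is a long one. This paper marks out a
shorter trail.

The pentagram map \cite{SCH1} replaces a convex polygon by the smaller
convex polygon cut out by its shortest diagonals. It is completely
integrable \cite{OST}, \cite{SOL}, and there are integrability results
for many of its relatives which use longer diagonals. See for instance
\cite{GSTV}, \cite{KS}, \cite{IK}. These relatives tend to destroy
convexity, and much less is known about their geometry.

In \cite{SCH2}, Schwartz found a substitute for convexity suited to the
$(k+1,k)$ diagonal map: the class of $k$-birds. Zou \cite{ZOU} then found
invariant classes of twisted polygons for the $(k,1)$ diagonal maps,
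defined using the orientations of certain triangles. As far as we know,
the argument in \cite[\S\S 2--6]{SCH2} is the only earlier proof that
the class of birds is invariant.

\subsection{The Map and the Birds}

We use the definitions of \cite{SCH2}. Throughout the paper $k \geq 2$
and $n>3k$. In particular $n>2k+2$.

\medskip
\noindent
{\bf Polygons:\/}
An $n$-{\it gon\/} $P$ is an $n$-periodic sequence of points $P_i$ in the
real projective plane, together with a choice of segment, or
{\it edge\/}, from each $P_i$ to $P_{i+1}$. It is {\it planar\/} if it
lies, edges included, in some affine patch. We write $P_{a,b}$ for the
line through $P_a$ and $P_b$.

\medskip
\noindent
{\bf The Birds:\/}
A planar $n$-gon is $k$-{\it nice\/} if, for each $i$, no two of the lines
\begin{equation}
  \label{four}
  P_{i,i-k-1}, \qquad P_{i,i-k}, \qquad P_{i,i+k}, \qquad P_{i,i+k+1}
\end{equation}
coincide. It is a $k$-{\it bird\/} if it can be joined to the regular
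$n$-gon through $k$-nice $n$-gons. The space of these birds is $B_{k,n}$.

\medskip
\noindent
{\bf The Map:\/}
The polygon $Q=\Delta_k(P)$ has vertices
\begin{equation}
  Q_i=P_{i,i+k+1} \cap P_{i-k,i+1}.
\end{equation}
Its edges are the short ones when $P$ is regular, and are determined by
continuity when $P$ is any other bird.

\subsection{The Main Result}

When $P$ is planar and embedded, $P^I$ denotes the open disk it bounds.
Working in an affine patch that contains $P$, we call $P$
{\it strictly star-shaped\/} about $x \in P^I$ if every ray from $x$
meets $P$ just once. We will prove \cite[Theorem 1.1]{SCH2}, which reads
as follows.

\begin{theorem}[Schwartz]
  \label{main}
  Let $k \geq 2$, let $n>3k$, and let $P \in B_{k,n}$.
  \begin{enumerate}
  \item $P$ is embedded, and strictly star-shaped about some point.
  \item $\Delta_k(P) \subset P^I$.
  \item $\Delta_k(B_{k,n})=B_{k,n}$.
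  \end{enumerate}
\end{theorem}

\subsection{The Shortcut}

The hard part is Statement 3, where one must show that $\Delta_k(P)$
stays $k$-nice as $P$ moves. Schwartz does this in three stages. He shows
that $\Delta_k$ conserves a product of cross ratios, the energy. He then
analyzes, case by case, how birds can degenerate while the energy stays
away from $0$. Finally he rules out the resulting limits. The next result
lets us skip all three stages.

\begin{theorem}
  \label{two}
  Consider a path of planar $n$-gons starting at the regular one.
  Suppose that none of the triples $(P_i,P_{i+1},P_{i+k+1})$ and
  $(P_i,P_{i+k},P_{i+k+1})$ is ever collinear. Then every polygon on the
  path is $k$-nice.
\end{theorem}

In other words, among the six pairs of lines in (\ref{four}), we need only
keep the first line apart from the second, and the third apart from the
fourth. Now $\Delta_k$ is a composition of two duality maps. After either
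one, each of the two relevant determinants is a product of two
determinants of the original bird, and so it cannot vanish.

Several of our ingredients come from \cite{SCH2}, though we prove
everything that we use. What we call a heart is an interior point of
Schwartz's {\it soul\/}. Our continuity argument for its existence adapts
the one in \cite[\S 3]{SCH2}, with an explicit perturbation in place of
Helly's Theorem. The monotone turning of the diagonals appears in
\cite[\S 5.2]{SCH2}, the position of the soul relative to the points $Q_i$
in \cite[\S 4.2]{SCH2}, and the use of the soul to make a dual polygon
planar in \cite[\S 6.2]{SCH2}. Factoring a diagonal map into dualities,
and computing these with cross products, is standard; see \cite{OST},
\cite{KS}, \cite[\S 2.2]{SCH2}. The new steps are Theorem \ref{two} and the
direct proof, based on it, that both dualities preserve birds. We do not
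revisit the other theorems of \cite{SCH2}, such as the one on the
collapse point.

\subsection{Paper Organization}

\begin{itemize}
\item In \S 2 we express the hypothesis of Theorem \ref{two} as two
  inequalities.
\item In \S 3 we prove Theorem \ref{two} together with Statement 1 of
  Theorem \ref{main}.
\item In \S 4 we deduce Statement 2.
\item In \S 5 we deduce Statement 3.
\item In \S 6, an appendix which the proof does not need, we describe
  the birds without mentioning paths.
\end{itemize}

\section{The Skeleton of the Bird}

\subsection{Lifts}

A {\it lift\/} of a planar $n$-gon $P$ is an $n$-periodic sequence of
vectors $V_i \in \R^3$ representing the points $P_i$, such that some
linear functional is positive on all of them, and each segment
$V_iV_{i+1}$ projects onto the corresponding edge. The ray through $V_i$
and this edge determine the ray through $V_{i+1}$. So the lift is unique
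up to rescaling the individual vectors by positive numbers and negating
all of them at once. Conversely, an $n$-periodic sequence on which some
functional is positive, and whose consecutive terms are independent, is
a lift of a planar $n$-gon. Polygons near $P$ lie in the same affine patch
as $P$, so lifts can be chosen continuously near $P$. We write
$$[a,b,c]=\det(V_a,V_b,V_c).$$

\subsection{Two Inequalities}

We call a planar $n$-gon {\it admissible\/} if it has a lift with
\begin{equation}
  \label{adm}
  [i,i+1,i+k+1]>0, \qquad [i,i+k,i+k+1]>0 \qquad \mbox{for all $i$.}
\end{equation}
For an admissible polygon we always use such a lift. It is unique up to
positive rescalings.

By applying an element of $SL_3(\R)$ and rescaling, we can send any line
that misses $P$ to infinity and arrange that $V_i=(P_i,1)$ with
$P_i \in \R^2$. We call this a {\it chart\/} for $P$. In a chart we orient
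$P_{a,b}$ from $P_a$ to $P_b$. Then $[a,b,c]>0$ means that $P_c$ lies
strictly to the left of $P_{a,b}$. We also allow a point $x \in \R^2$ as
an entry in a bracket, where it stands for the vector $(x,1)$.

A strictly convex counterclockwise $n$-gon is admissible, because
$[a,b,c]>0$ whenever $a<b<c<a+n$. Let $C$ be the path component of the
regular $n$-gon in the space of admissible $n$-gons. The group $SL_3(\R)$
is connected, preserves (\ref{adm}), and induces all projective
transformations. Hence $C$ is projectively invariant. In particular it
contains every regular $n$-gon, in any position and of any size.

\begin{lemma}
  \label{easy}
  Any path as in Theorem \ref{two} lies in $C$. Also, $B_{k,n} \subset C$.
\end{lemma}

\startproof
A planar polygon is admissible exactly when the $2n$ determinants in
(\ref{adm}), computed with any lift, are all positive or all negative.
Along our path none of them vanishes, so this property is locally
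constant. It holds at the start, and therefore throughout.

A path of $k$-nice polygons starting at the regular one is a path of this
kind, because $P_{i,i+k+1}$ differs from $P_{i,i+k}$ by niceness at $P_i$,
and from $P_{i+1,i+k+1}$ by niceness at $P_{i+k+1}$.
\endproof

\section{The Heart of the Bird}

\subsection{Goal of the Chapter}

Let $P$ be an admissible polygon in a chart. We call $x \in \R^2$ a
{\it heart\/} of $P$ if the vectors $P_i-x$ are nonzero and have polar
angles $\phi_i \in \R$ such that, for all $i$,
\begin{equation}
  \label{heart}
  \phi_i<\phi_{i+1}, \qquad
  \phi_{i+n}=\phi_i+2\pi, \qquad
  \phi_{i+k+1}<\phi_i+\pi.
\end{equation}
Equivalently, $P$ winds once around $x$ and
\begin{equation}
  \label{left}
  [a,b,x]>0 \qquad \mbox{whenever $0<b-a \leq k+1$.}
\end{equation}
(To recover (\ref{heart}), take each $\phi_{i+1}-\phi_i$ in $(0,\pi)$.
Since $\sin(\phi_b-\phi_a)>0$, induction on $b$ gives $\phi_b-\phi_a<\pi$
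for $b-a \leq k+1$.)

Being a heart does not depend on the chart. Indeed, a heart lies in the
convex hull of $P$. So it amounts to a nonnegative combination $X$ of the
$V_i$, such that the loop $V_0V_1 \cdots V_n$ winds once around the axis
spanned by $X$, and $\det(V_a,V_b,X)>0$ for $0<b-a \leq k+1$. This
description is unaffected by $SL_3(\R)$ and by positive rescalings.

\begin{theorem}
  \label{anatomy}
  Let $P \in C$.
  \begin{enumerate}
  \item $P$ has a heart.
  \item $P$ is embedded, and strictly star-shaped about any heart.
  \item $P$ is $k$-nice, and for all $i$ we have
    \begin{equation}
      \label{long}
      [i-m,i,i+m']>0, \qquad m,m' \in \{k,k+1\}.
    \end{equation}
  \end{enumerate}
\end{theorem}

Statement 3 here, combined with Lemma \ref{easy}, gives Theorem \ref{two}
and the equality
$$B_{k,n}=C.$$
Statement 1 of Theorem \ref{main} then follows from Statements 1 and 2
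here.

\subsection{The Proof}

\noindent
{\bf Statement 1:\/}
The center of the regular $n$-gon is a heart, because $n>2k+2$. Having a
heart is an open condition. Since $C$ is connected, it is enough to show
that this condition is also closed in $C$.

Let $P \in C$ be a limit of members of $C$ that have hearts. We use one
chart for $P$ and all nearby polygons. The hearts stay bounded, so along a
subsequence they converge to a point $x$. This point satisfies
(\ref{left}) with $\geq$ in place of $>$.

First, $x$ lies on no line $P_{i,i+1}$. For if $x=(1-s)P_i+sP_{i+1}$ then
\begin{align*}
  0 &\leq [i,i+k+1,x]=-s\,[i,i+1,i+k+1], \\
  0 &\leq [i-k,i+1,x]=(s-1)\,[i-k,i,i+1],
\end{align*}
and (\ref{adm}) gives both $s \leq 0$ and $s \geq 1$. In particular $x$ is
not a vertex. Taking limits of polar angles along a further subsequence,
we get polar angles for $P$ about $x$ with
$$\phi_i<\phi_{i+1}, \qquad \phi_{i+n}=\phi_i+2\pi, \qquad
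  \phi_{i+k+1} \leq \phi_i+\pi.$$
The first inequality is strict because $x \notin P_{i,i+1}$.
Call an index $i$ {\it tight\/} if $\phi_{i+k+1}=\phi_i+\pi$. If no index
is tight then $x$ is a heart. Otherwise we relabel so that $0$ is tight,
and we look for a heart near $x$.

Two tight indices $i,j$ cannot satisfy $k+1 \leq j-i \leq n-k-1$. If they
did, then
$$\phi_i+2\pi=\phi_{i+k+1}+\pi \leq \phi_j+\pi=\phi_{j+k+1}
  \leq \phi_{i+n}=\phi_i+2\pi.$$
Equality throughout would force $j=i+k+1$ and $j+k+1=i+n$, contrary to
$n>2k+2$.

It follows that every tight index is congruent mod $n$ to one in $[-k,k]$.
Let $a$ and $b$ be the least and greatest tight indices in this interval.
Since $n>3k$, we have $b-a \leq 2k \leq n-k-1$. By the previous paragraph,
$b-a \leq k$. So every tight $i \in [a,b]$ satisfies
$i \leq b<b+1 \leq i+k+1$. Fixing $\psi \in (\phi_b,\phi_{b+1})$, we get
$$\phi_i<\psi<\phi_i+\pi$$
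for all these $i$.

For such an $i$, the line $P_{i,i+k+1}$ passes through $x$ in the
direction $\phi_i+\pi$. The direction $\psi+\pi$ therefore points strictly
to its left. Move $x$ a little in the direction $\psi+\pi$. At each tight
index, $\phi_{i+k+1}-\phi_i$ stays near $\pi$ and acquires a positive
sine, so it drops below $\pi$. The inequalities that were strict remain
so. The new point is a heart.

\medskip
\noindent
{\bf Statement 2:\/}
Let $x$ be a heart. As we traverse $P$, the polar angle about $x$
increases strictly, by a total of $2\pi$. Hence $P$ is embedded and meets
each ray from $x$ once. We record for later use that the triangles
$$T_i=xP_iP_{i+1}$$
tile the closed disk bounded by $P$. All of $T_i$, except for the side
$P_iP_{i+1}$, lies in $P^I$.

\medskip
\noindent
{\bf Statement 3:\/}
Let $x$ be a heart, and put $J_i=(\phi_i,\phi_i+\pi)$. Suppose that
$0<b-a \leq k+1$. Then
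$$P_b-P_a=(P_b-x)+(x-P_a)$$
is a sum of two vectors with polar angles $\phi_b$ and $\phi_a+\pi$. By
(\ref{heart}), the second angle exceeds the first by an amount in
$(0,\pi)$. So $P_b-P_a$ has a polar angle
$$\theta_{a,b} \in (\phi_b,\phi_a+\pi)=J_a \cap J_b.$$
Two of these angles which share an index lie in a common interval $J_i$.
They differ by less than $\pi$, so their order is given by the sign of the
determinant of the two vectors. Now
\begin{align*}
  \det(P_{i+k}-P_i,\ P_{i+k+1}-P_i)&=[i,i+k,i+k+1], \\
  \det(P_{i+k+1}-P_i,\ P_{i+k+1}-P_{i+1})&=[i,i+1,i+k+1].
\end{align*}
Thus (\ref{adm}) says that
$\theta_{i,i+k}<\theta_{i,i+k+1}<\theta_{i+1,i+k+1}$ for all $i$.
Chaining these inequalities together, we obtain
\begin{equation}
  \phi_i<\theta_{i-k-1,i}<\theta_{i-k,i}<\theta_{i,i+k}
  <\theta_{i,i+k+1}<\phi_i+\pi.
\end{equation}
The four middle angles are distinct mod $\pi$, so the lines in
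(\ref{four}) are distinct. Moreover, for $m,m' \in \{k,k+1\}$ we have
$0<\theta_{i,i+m'}-\theta_{i-m,i}<\pi$, and so
$$[i-m,i,i+m']=\det(P_i-P_{i-m},\ P_{i+m'}-P_i)>0.$$
This proves Theorem \ref{anatomy}.
\endproof

\section{The Nesting of Birds}

\subsection{The Vertices}

Here we prove Statement 2 of Theorem \ref{main}. Let $P$ be a bird, in a
chart, with a heart $x$. Define
\begin{equation}
  \label{W}
  W_i=(V_{i-k} \times V_{i+1}) \times (V_i \times V_{i+k+1}).
\end{equation}
The identity $u \times (v \times w)=(u \cdot w)v-(u \cdot v)w$ gives two
expansions:
\begin{align*}
  W_i&=[i-k,i+1,i+k+1]\,V_i+[i-k,i,i+1]\,V_{i+k+1} \\
     &=[i-k,i,i+k+1]\,V_{i+1}+[i,i+1,i+k+1]\,V_{i-k}.
\end{align*}
All four coefficients are positive, by (\ref{adm}) and (\ref{long}). So
$Q_i$ is well defined, is represented by $W_i$, and lies in both of the
open segments $P_iP_{i+k+1}$ and $P_{i-k}P_{i+1}$.

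\begin{lemma}
  \label{tip}
  $Q_i$ lies in the interior of $T_i$.
\end{lemma}

\startproof
By (\ref{adm}) and (\ref{left}), the point $P_{i+k+1}$ is strictly to the
left of the directed lines $P_iP_{i+1}$ and $xP_i$. Both lines contain
$P_i$, so $Q_i$ is strictly to their left as well. By (\ref{left}) again,
$P_{i-k}$ is strictly to the left of the directed line $P_{i+1}x$, and
hence so is $Q_i$.
\endproof

In particular, consecutive points $Q_i$ are distinct. So $W$ is a lift of
the planar polygon $Q$ which joins them by the bounded segments of the
chart. The expansions above show that $Q$ is independent of the chart and
depends continuously on $P$. When $P$ is regular, $Q$ has the short edges.
Therefore $Q=\Delta_k(P)$, edges included.

\subsection{The Edges}

\begin{lemma}
  The edge $Q_{i-1}Q_i$ lies in $P^I$.
\end{lemma}

\startproof
We have $\phi_{i+1}-\phi_{i-1}<\pi$. So, by Lemma \ref{tip}, some interior
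point $y$ of our edge lies on the ray from $x$ through $P_i$.

Consider the oriented line $\ell=P_{i,i+k+1}$. It contains $P_i$ and
$Q_i$. By (\ref{long}), the point $P_{i-k-1}$ is strictly to its left. The
same is then true of $Q_{i-1}$, which lies in the open segment
$P_{i-k-1}P_i$, and hence of $y$. Our ray starts strictly to the left of
$\ell$ and crosses $\ell$ at $P_i$. So it reaches $y$ before it reaches
$P_i$.

By convexity, the segment $Q_{i-1}y$ lies in $T_{i-1}$ and misses the side
$P_{i-1}P_i$. Likewise $yQ_i$ lies in $T_i$ and misses the side
$P_iP_{i+1}$. Both segments therefore lie in $P^I$.
\endproof

This proves Statement 2 of Theorem \ref{main}.

\section{The Duality of Birds}

\subsection{The Two Dualities}

Let $m \in \{k,k+1\}$. Given $P \in C$, let $D_m(P)$ be the polygon with
lift
$$L_i=V_i \times V_{i+m}.$$
Its vertices are the $m$-diagonals of $P$, regarded as points by means of
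the dot product. The triple product identity and (\ref{long}) give
\begin{equation}
  \label{key}
  L_i \times L_{i+m}=c_iV_{i+m}, \qquad c_i=[i,i+m,i+2m]>0.
\end{equation}

\begin{lemma}
  \label{dual}
  $D_m(P)$ is a planar polygon, and its lift $L$ satisfies (\ref{adm}).
\end{lemma}

\startproof
Let the vector $X$ represent a heart of $P$, as in \S 3.1. Then
$L_i \cdot X=\det(V_i,V_{i+m},X)>0$ for all $i$. This provides the
functional required for planarity.

To lighten the notation we check (\ref{adm}) at $i=0$; the other indices
work the same way. By (\ref{key}),
$$\det(L_0,L_m,L_j)=c_0\,V_m \cdot L_j=c_0\,[j,j+m,m].$$
When $m=k+1$ we take $j=1$ and $j=k$, and find
\begin{align*}
  \det(L_0,L_1,L_{k+1})&=c_0\,[1,k+1,k+2], \\
  \det(L_0,L_k,L_{k+1})&=c_0\,[k,k+1,2k+1].
\end{align*}
When $m=k$ we take $j=-1$, adding $1$ to all indices afterwards, and
$j=k+1$. We find
\begin{align*}
  \det(L_0,L_1,L_{k+1})&=c_1\,[0,k,k+1], \\
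  \det(L_0,L_k,L_{k+1})&=c_0\,[k,k+1,2k+1].
\end{align*}
Each bracket on the right is one of those in (\ref{adm}), so all these
determinants are positive. In particular, consecutive vectors $L_i$ are
independent.
\endproof

\subsection{The End of the Proof}

Let $S$ be the shift of labels, $S(P)_i=P_{i+1}$. It is a homeomorphism
of the space of admissible polygons and takes regular polygons to regular
polygons. Hence $S$ is a bijection of $C$.

\begin{lemma}
  $D_k$ and $D_{k+1}$ are bijections from $C$ to $C$.
\end{lemma}

\startproof
Positive rescalings of the $V_i$ produce positive rescalings of the $L_i$.
So, by Lemma \ref{dual}, $D_m$ is a well defined continuous map from $C$
to the space of admissible polygons.

The regular $n$-gon has the lift $V_i=R^i(1,0,1)$, where $R$ is rotation
by $2\pi/n$ about the third axis. For this lift $L_i=R^iL_0$. The vector
$L_0$ is not on the axis, and its third coordinate is $\sin(2\pi m/n)>0$.
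So the image polygon is again regular. Since $C$ is a path component,
$D_m(C) \subset C$.

Equation (\ref{key}) now says that $D_m \circ D_m=S^m$ on $C$. Since $S^m$
is a bijection of $C$, so is $D_m$.
\endproof

With $m=k+1$, Equation (\ref{W}) reads $W_i=L_{i-k} \times L_i$. That is,
$$\Delta_k=S^{-k} \circ D_k \circ D_{k+1}.$$
All three factors are bijections of $C=B_{k,n}$. This proves Statement 3,
and finishes the proof of Theorem \ref{main}.

\section{Appendix}

The definition of a bird asks for a path. The heart lets us recognize a
bird by looking at the polygon alone.

\begin{theorem}
  An $n$-gon is a $k$-bird if and only if it is admissible and has a heart.
\end{theorem}

\startproof
Lemma \ref{easy} and Theorem \ref{anatomy} show that birds have both
properties. For the converse, choose a chart with the heart at the origin,
and rescale the lift so that
$$V_i=(\cos\phi_i,\ \sin\phi_i,\ \rho_i), \qquad \rho_i=1/|P_i|.$$
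With the angles held fixed, each determinant in (\ref{adm}) is a linear
function of $(\rho_1,\ldots,\rho_n)$. These functions are positive at the
given vector. They are also positive at $(1,\ldots,1)$, which describes a
convex counterclockwise polygon inscribed in the unit circle. So the
segment between these two vectors is a path of admissible polygons.
We then slide the vertices along the circle, keeping their order, until
they are evenly spaced. This shows that $P \in C=B_{k,n}$.
\endproof

\end{document}
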